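# Critical fluctuations and lack of self-averaging at the onset of oscillations in sparse neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural rhythms are generated by finite networks whose wiring is sparse and fixed. Here we determine how such a network behaves at the transition to sustained oscillations, where linear-response theory predicts divergences and ceases to apply. We consider the cortical circuit model on a directed random graph of $N$ neurons, with a low probability of spike transmission and a large mean degree that does not grow with $N$. We prove that, within $N^{-1/2}$ of the critical noise level, oscillations have amplitude $N^{-1/4}$, evolve on the time scale $N^{1/2}$, and obey a stochastic Stuart–Landau equation. Their growth rate and frequency contain a Gaussian term fixed by the wiring, so critical fluctuations are not self-averaging. The variance of this term and the noise intensity follow from closed equations for a single neuron.

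## Introduction

Rhythmic activity in networks of excitatory and inhibitory neurons can emerge through a non-equilibrium phase transition. For the cortical circuit model of Ref. [1], Goltsev, Lopes, Lee and Mendes [2] showed that the relaxation time, the resonant response and the fluctuations of activity diverge at this transition. They used linear response to a postulated white noise, and noted that a non-perturbative method is needed near the critical point. Lee *et al.* [3] identified a supercritical Hopf bifurcation in the model and represented finite-size effects by white-noise forces.

Brunel and Hakim [4] obtained a noisy amplitude equation for sparse spiking networks by a formal expansion, treating the population activity as a Poisson process. Other approximations to finite-size noise were developed in Refs. [5, 6]. Limit theorems at a Hopf point were proved by Dai Pra and Tovazzi [7] for all-to-all spin systems, and by Aleandri and Dai Pra [8] for finite-dimensional diffusions. In both cases a few variables form a Markov process, which is not so on a fixed sparse graph. Recently, Prodromidis and Sly [9] proved that the critical Ising magnetization on a sparse Erdős–Rényi graph has a sample-dependent limit law. Their result is static and rests on the partition function, which has no counterpart here.

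In this paper we derive the critical dynamics from the microscopic rules on a quenched graph of fixed mean degree. We obtain the full nonlinear limit, including the phase, a periodic stimulus and the exact noise intensity. We also find a random shift of the critical point that is as large as the critical region itself. To our knowledge, no such limit theorem was available for an oscillatory transition on a sparse graph.

## Cortical circuit model

The fractions of excitatory and inhibitory neurons are $g_e$ and $g_i$, and $N_a=g_aN$. A synapse $j\to m$, $j\ne m$, is present ($A_{mj}=1$) independently with probability $c/N$. Row $m$ of $A$ thus lists the inputs of neuron $m$.

We use the rules of Ref. [2] in continuous time. Neuron $m$ has state $x_m\in\{0,1\}$ and is updated at rate $\mu_m=\mu_e$ or $\mu_i$. At an update, each active presynaptic neuron delivers a spike independently with probability $p=\tau\nu$. Spikes have integer efficacies $J_e>0>J_i$. Noise adds an integer $\xi$ with probability proportional to $\exp[-(\xi-n)^2/2\sigma^2]$. The neuron is set active if its total input is at least $\Omega$, and inactive otherwise.

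Let $\phi_m(x;n)$ be the probability of activation. The generator is
$$Lf=\sum_m\mu_m(\phi_m-x_m)\nabla_mf,\qquad \nabla_mf=f|_{x_m=1}-f|_{x_m=0}.\tag{1}$$
As $N\to\infty$, the activities $\rho=(\rho_e,\rho_i)$ obey [1, 2]
$$\dot\rho_a=\mathsf F_a(\rho;n)=\mu_a[\Psi(\rho;n)-\rho_a].\tag{2}$$
Here $\Psi$ is the probability that $J_ek_e+J_ik_i+\xi\ge\Omega$, where the $k_a$ are Poisson variables with means $g_a\tilde c\rho_a$ and $\tilde c=cp$. Equation (2) depends on $c$ and $p$ only through $\tilde c$, which we keep fixed.

Suppose that at $n=n_c$ the steady state $\rho_e=\rho_i=\rho_*$ has a Jacobian $\mathsf J$ with eigenvalues $\pm\mathrm i\omega\neq0$. Write $\partial_a=\partial/\partial\rho_a$ and $D_a=\partial_a\Psi$ at this point. The right and left eigenvectors are
$$r_a=\frac{\mu_a}{\mu_a+\mathrm i\omega},\qquad l_a\propto\frac{D_a}{\mu_a+\mathrm i\omega},\qquad D\cdot r=l\cdot r=1 .$$
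There is a coordinate $\zeta=l\cdot(\rho-\rho_*)+\dots$, smooth in the parameters, in which Eq. (2) has the normal form [10]
$$\dot\zeta=\lambda\zeta-\beta|\zeta|^2\zeta+O(|\zeta|^4).\tag{3}$$
We assume the supercritical case $\beta_r=\operatorname{Re}\beta>0$, found numerically in Ref. [3]. Let $\lambda'=d\lambda/dn$ and $V_a=\mu_al_a$. Let $U_a$ be the derivative of $\lambda$ with respect to a constant added to $\Psi$ in the equation for $\rho_a$.

## Amplitude equation in the critical region

The coefficients of the limit involve the function
$$H(q;\rho,\rho')=\Big[\exp\Big(\sum_b\frac{q_b\,\partial_b\partial_b'}{g_bc}\Big)-1\Big]\Psi(\rho;n_c)\Psi(\rho';n_c).\tag{4}$$
Since $|\partial_e^j\partial_i^k\Psi|\le(2\tilde c)^{j+k}$, both $H$ and its Lipschitz constant in bounded $q$ are $O(1/c)$. Equations (5) and (7) below therefore have unique solutions with $|q_a|\le2$ at large $c$. They are finite-degree versions of the overlap equations of Refs. [11, 12].

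The first system describes the autocorrelation of one neuron:
$$\begin{gathered}\Phi(t)=H(q(t);\rho_*,\rho_*),\qquad \dot q_a=\mu_a(P_a-q_a),\qquad q_a(0)=\rho_*,\\ P_a(t)=\rho_*^2+\int_0^\infty\mu_ae^{-\mu_as}\Phi(t+s)\,ds .\end{gathered}\tag{5}$$
It determines the noise intensity
$$\mathcal D=\sum_a\frac{|l_a|^2}{g_a}\Big\{\mu_a[\rho_*-P_a(0)]+\mu_a^2\int_0^\infty\cos(\omega t)\,[\Phi(t)-\Phi(\infty)]\,dt\Big\}.\tag{6}$$

The second system describes two copies of a network with the same wiring. For small complex $z$, put $\bar\rho_a(t)=\rho_*+2\operatorname{Re}(zr_ae^{\mathrm i\omega t})$, and define $\bar\rho'$ likewise from $z'$. Solve
$$\begin{gathered}\Upsilon(t,t')=H\big(q(t,t');\bar\rho(t),\bar\rho'(t')\big),\\ q_a(t,t')=\bar\rho_a(t)\bar\rho'_a(t')+\int_0^\infty\!\!\int_0^\infty\mu_a^2e^{-\mu_a(s+s')}\Upsilon(t-s,t'-s')\,ds\,ds' .\end{gathered}\tag{7}$$
Let $\Xi$ be the centered complex Gaussian variable with
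$$\begin{aligned}\mathbb E\,\Xi^2&=\sum_ag_a^{-1}(U_a+V_a\partial_z)(U_a+V_a\partial_{z'})\Upsilon,\\ \mathbb E|\Xi|^2&=\sum_ag_a^{-1}(U_a+V_a\partial_z)(\bar U_a+\bar V_a\partial_{\bar z'})\Upsilon,\end{aligned}\tag{8}$$
evaluated at $t=t'=0$ and $z=z'=0$.

We detune the noise level and add a weak periodic stimulus,
$$n(t)=n_c+n_1N^{-1/2}+n_2N^{-3/4}\cos[(\omega+\vartheta N^{-1/2})t].$$
The rescaled amplitude is $Z_N(s)=N^{1/4}e^{-\mathrm i\omega t}\,l\cdot(\rho(t)-\rho_*)$ at $t=sN^{1/2}$.

**Theorem.** *There is a constant $c_0$, depending on $\tilde c$ and the other model parameters, such that the following holds for every fixed $c\ge c_0$. Let the initial configuration be independent of the graph, with $Z_N(0)\to Z_0\in\mathbb C$. Then there are variables $\Xi_N$, depending only on the graph, such that $(\Xi_N,Z_N)$ converges in law to $(\Xi,Z)$ on bounded intervals of $s$. Here $Z(0)=Z_0$ and*
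$$dZ=\Big[(n_1\lambda'+\Xi)Z-\beta|Z|^2Z+\frac{n_2}{2}(V_e+V_i)\,\partial_n\Psi\,e^{\mathrm i\vartheta s}\Big]ds+dW .\tag{9}$$
*The process $W$ is an isotropic complex Brownian motion, independent of $\Xi$, with $\mathbb E|W(s)|^2=2\mathcal Ds$. Both $\mathcal D$ and the variance of $\operatorname{Re}\Xi$ are positive.*

The next three sections prove the convergence. Positivity is shown in the section after them.

We first fix a small $\delta>0$ and large integers $k_0$ and $K$, and then take $c$ large. Constants $C$ do not depend on $c$ or $N$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^{C\delta}Y$, where this multiple of $\delta$ is bounded independently of $\delta$ and $K$. The inequalities of McDiarmid, Efron–Stein and Burkholder are used in their standard forms [13].

## Relaxation of a clamped network

The obstacle is that the number of paths along which a perturbation spreads grows exponentially in time. We remove the collective feedback and show that these paths then cancel.

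The probability $\Psi$ increases strictly from 0 to 1 with $n$. Hence $\Psi(\rho;n(\rho,v))=v$ defines a smooth function $n(\rho,v)$ for $v$ near $\rho_*$. The *clamped network* has activation probabilities $\phi_m^v=\phi_m(x;n(\rho,v))$, where $\rho$ is computed with $x_m$ set to zero. Let $L^v$ be its generator, and $Q_t$ its propagator over a time $t$ for any prescribed control $v(\cdot)$. The original rates are recovered, up to $O(1/N)$, by taking $v=\Psi(\rho;n(t))$.

Take four independent copies of the graph, and let $\hat A$ be their union. A *hybrid* is a graph in which each row comes from one of the copies. Put $B_{mj}=p\hat A_{mj}+1/N$, and let $\nabla_R=\prod_{j\in R}\nabla_j$. For $|R|\le k_0$, every hybrid satisfies
$$|\nabla_R\phi_m^v|\le C\prod_{j\in R}B_{mj},\tag{10}$$
and so do the derivatives of $\phi_m^v$ in $v$. The bounds below hold for all hybrids at once, on an event $\mathcal G$ of probability at least $1-N^{-K}$.

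### Neurons of high degree

Degrees are unbounded, so we use path weights, a device known from work on Glauber dynamics [14]. Call $j$ a hub if its in- or out-degree in $\hat A$ exceeds $20c$. Let $\chi_j=\exp(d_j/\sqrt c)$, where $d_j$ is the sum of those of its two degrees that exceed $20c$. Give the edge $j\to m$ the factor $\chi_{mj}=\chi_m\chi_j/2$, and put $k_c=\lceil c^{1/4}\rceil$.

Given that a simple path is present, the in-degrees of its vertices are independent, and so are the out-degrees. Each is dominated by $1+\mathrm{Bin}(N,4c/N)$. Raise the product of the factors along a path to the power $k_c$, and sum over simple paths of length $\ell$ ending at a given neuron. By the Cauchy–Schwarz and Chernoff inequalities, the mean of this sum is at most $2(8c\,2^{-k_c})^\ell$. The same bound holds for the sum over all directed cycles of length $\ell$.

Let $\bar w_m\ge1$ be the largest product over simple paths ending at $m$. Let $\mathcal S$ consist of the hubs and the ends of nontrivial simple paths with product at least 1. Put $\ell_1=\lceil k_c^{-1/2}\ln N\rceil$. We include the following in $\mathcal G$.

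1. Simple paths and cycles longer than $\ell_1$ have product below 1. Also $\bar w_m\prec1$, degrees are below $\ln N$, and balls of radius $\ell_1+2$ have size $\prec1$. These follow from Markov's inequality, with branching-process moments for the balls.

2. $\sum_{m\in\mathcal S}\bar w_m^2\le N/c$. The mean of this sum is at most $N/c^2$. Between graphs with property 1, it changes by $O_\prec(1)$ per altered row. McDiarmid's inequality applies to a Lipschitz extension of it.

3. Call an edge *short* if it lies on a directed cycle of length at most $\ell_1$. Fewer than $k_c$ short edges enter or leave any vertex. Otherwise there is a connected subgraph with $u\le k_c\ell_1$ vertices and $u-1+k_c$ edges. The expected number of these is at most $\sum_uN^{1-k_c}(8ec)^{u+k_c}u^{2k_c}\le N^{1-k_c/2}$.

Now reset $\chi_{mj}$ to $1/2$ on short edges, and define $w\le\bar w$ using the new factors. No cycle has product above 1. Therefore $w_m\ge\chi_{mj}w_j$ on every edge, and $w=1$ outside $\mathcal S$.

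It follows that $Bw\le Cw$, so the row sums of $B^\ell$ are $\prec C^\ell$. The same holds for column sums, because reversing all edges preserves the ensemble. Define
$$\Lambda=\sum_{\ell=0}^{\ell_0}B^\ell,\qquad \ell_0=\lceil C_0\ln N/\ln c\rceil,$$
where $C_0$ is chosen below. Then $C^{\ell_0}\prec1$, and $\Lambda$ has row and column sums $\prec1$.

Closed walks are rare. For fixed $u$, distinct $m,k$, and any $m',k'\in\{m,k\}$,
$$\mathbb E\,1_{\mathcal G}(B\Lambda^u)_{mm}\prec N^{-1},\qquad \mathbb E\,1_{\mathcal G}(B\Lambda^u)_{mm'}(B\Lambda^u)_{kk'}\prec N^{-2}.\tag{11}$$
For the second bound, cut each walk at its first return to $\{m,k\}$. The remainder contributes $O_\prec(1)$. Given the other rows, the two first pieces are independent, since each uses row $m$ or row $k$ exactly once. The conditional mean of each is at most $C/N$ times a column sum. The first bound is proved in the same way.

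### Sensitivity to one neuron

Write $M_{mj}=\nabla_j\phi_m^v=M^{\rm syn}_{mj}+O(1/N)$, where $M^{\rm syn}$ is the change through the synapse at fixed noise level. We claim that, in operator norm and for every $x$,
$$\big\|(M_{mj}w_j/w_m)\big\|\le Cc^{-1/2}.\tag{12}$$

We use Theorem 2.1 of Ref. [15]. It concerns a graph on $N'$ vertices with independent edges of probability at most $d/N'$. With probability $1-N'^{-K}$, deleting the edges at any set of at most $10N'/d$ vertices gives $\|A'-\mathbb EA\|\le CK^{3/2}(\sqrt d+\sqrt{d'})$, where $d'$ is the largest remaining degree. Apply it to the bipartite double of each copy, and include its conclusion in $\mathcal G$. We get $\|A'-\mathbb EA\|\le C\sqrt c$, whether we delete the edges at the hubs or those at $\mathcal S$. Adding over the four sets of rows extends this to hybrids.

For $m\notin\mathcal S$, let $\rho_b^m$ be the number of active inputs of type $b$, divided by $g_bc$. Put $\epsilon_m=p+|\rho^m-\rho|$. The spike counts are Poisson up to $O(p)$ in total variation. Thus, for $j\ne m$ of type $b$,
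$$M_{mj}=\frac{\partial_b\Psi}{g_bc}\Big(A_{mj}-\frac cN\Big)+O\Big(\epsilon_m\Big[\frac{A_{mj}}c+\frac1N\Big]\Big).$$
The subtracted term $c/N$ comes from the clamp, since $\partial_n\Psi\,\partial_bn=-\partial_b\Psi$.

Such an $m$ has no hub among its inputs, so the first deletion gives $\sum\epsilon_m^2\le CN/c$. The second deletion then proves Eq. (12) for the block outside $\mathcal S$. The other entries are of four kinds.

- Edges at $\mathcal S$ that avoid hubs have $w_j/w_m\le2$. They contribute $Cp\sqrt c$, by subtracting the two deletions.
- Edges at hubs that are not short have weighted row and column sums at most $p$, because of the factors $\chi$.
- Short edges contribute at most $2pk_c$.
- The $O(1/N)$ entries with an index in $\mathcal S$ have weighted Hilbert–Schmidt norm at most $Cc^{-1/2}$, by property 2.

This proves Eq. (12).

Let $\gamma_j(x)$ be the flip rate of neuron $j$. Let $M^\flat$ be $M$ with $M^{\rm syn}$ removed on short edges. Then
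$$\sum_m(M^\flat_{mj}w_j/w_m)^2\le C\gamma_j/c,\qquad (M^{\rm syn}_{mj})^2\le Cp^2\gamma_m .\tag{13}$$
For the first bound, note that $\gamma_j\ge C^{-1}(1-p)^{\text{in-degree}}$. If $j$ is not a hub, this is bounded below and there are at most $20c$ terms of size $Cp^2$. If $j$ is a hub, $\chi_j^{-2}$ compensates for both degrees. The $O(1/N)$ entries add $O_\prec(1/N)$.

For the second bound, a spike is equivalent to an integer shift of $\xi$, whose likelihood ratio has bounded variance. By Cauchy–Schwarz, it changes the activation probability by at most $C[\phi_m(1-\phi_m)]^{1/2}$.

### Decay of all derivatives

For $1\le|S|\le k_0$, let $u_S=\nabla_SQ_tf$. Let $x^R$ denote $x$ with the neurons in $R$ flipped. The discrete Leibniz rule gives
$$\partial_tu_S=\Big(L^v-\sum_{j\in S}\mu_j\Big)u_S+\sum_{\emptyset\ne R\subset S}\ \sum_{m\notin S}\mu_m\nabla_R\phi^v_m(x)\,u_{(S\setminus R)\cup m}(x^R),\tag{14}$$
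with the control read backward in time. In the terms $M^{\rm syn}_{mj}$ on short edges, we substitute the identity
$$u_{(S\setminus j)\cup m}(x^j)=u_{(S\setminus j)\cup m}(x)+(1-2x_j)\nabla_mu_S .$$
Then we multiply the whole double sum by a complex parameter $\theta$. The solution is a power series $\sum_\ell\theta^\ell u^{(\ell)}$, and we need its value at $\theta=1$.

We estimate it at $|\theta|=c^{1/4}$ by the Bakry–Émery method [16] (see Ref. [17] for a recent use in spin glasses). With $w_S=\prod_{j\in S}w_j$, put
$$\mathcal U_k=\sum_{|S|=k}w_S^2|u_S|^2,\qquad \mathcal E_k=\sum_j\gamma_j\sum_{|S|=k}w_S^2|\nabla_ju_S|^2 .$$
The generator contributes $L^v\mathcal U_k-\mathcal E_k$ to $\partial_t\mathcal U_k$.

Regard $u$ as a symmetric tensor that vanishes on diagonals. In the terms with $R=\{j\}$, write $u(x^j)=u(x)\pm\nabla_ju$. The unflipped part is bounded by applying Eq. (12) to one index. The difference terms are bounded by Cauchy–Schwarz and Eq. (13), whose second bound serves for short edges. Together they have weighted norm at most $C|\theta|c^{-1/2}(\mathcal U_k^{1/2}+\mathcal E_k^{1/2})$. Terms with $|R|\ge2$ involve only lower orders. With $\mu_0=\min(\mu_e,\mu_i)$ and $c$ large,
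$$\partial_t\mathcal U_k\le L^v\mathcal U_k-\mu_0\mathcal U_k+N^C\max_{k'<k}\max_x\mathcal U_{k'} .$$

Write $[f]_S=\max_x|\nabla_Sf|$. The maximum principle, induction on $k$ and Cauchy's estimate in $\theta$ give
$$|u_S^{(\ell)}|\le c^{-\ell/4}N^Ce^{-\mu_0t/4}\max_{1\le|S'|\le|S|}[f]_{S'} .$$
Choose $C_0$ so that $\sum_{\ell>\ell_0}c^{-\ell/4}N^C\le N^{-k_0}$.

For $\ell\le\ell_0$, we instead iterate Eq. (14) in absolute value, using Eq. (10). Time integration gives $e^{-\mu_0t}(Ct)^\ell/\ell!$. At each step, one index moves along $B$, several indices move and merge, or (on a short edge) none moves. Each history is therefore a forest with leaves $S$, and its segments are bounded by $\Lambda$. The number of orderings of the steps is at most $C^{\ell_0}\prec1$.

Define the *weight* of a rooted forest as the product of entries of $\Lambda$ along its edges, summed over the positions of unspecified vertices. We have shown that, for some $\kappa>0$,
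$$[Q_tf]_S\prec e^{-\kappa t}\sum_{1\le|S'|\le|S|}\mathcal F(S',S)\,[f]_{S'} .\tag{15}$$
Here $\mathcal F(S',S)$ is the total weight of forests of bounded size with roots $S'$ and leaves $S$. The tail $\ell>\ell_0$ is absorbed because $\Lambda_{mj}\ge1/N$. This bound is uniform in the configuration, the control and the hybrid.

## Sample-to-sample fluctuations

Let $\Delta_m$ be the change caused by taking row $m$ from another copy, and let $\Delta_E=\prod_{m\in E}\Delta_m$. Say that $f$ is *attached* to given roots if, for $|S|+|E|\le k_0$, $\nabla_S\Delta_Ef$ is $\prec$ a bounded sum of forest weights with these roots and with leaves $S$ and $E$. By Eq. (10), $\phi_m^v$ is attached to $m$.

Three operations preserve this property, each at the cost of a bounded reduction of $k_0$.

- **Products** preserve it by the Leibniz rule, with the roots combined.
- **Vector fields** $\sum_j\psi_j\nabla_j$, with $\psi_j$ attached to $j$, graft a tree onto the leaf $j$.
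- **Propagators** preserve it by Eq. (15) when $E$ is empty. Otherwise $\Delta_EQ_tf$ solves the backward equation with source $\sum_{m\in E}\mu_m(\Delta_m\phi^v_m)\nabla_m\Delta_{E\setminus m}Q_tf$. Duhamel's formula and induction on $|E|$ apply. Exponential decay persists for nonempty $S$, with a smaller $\kappa$.

Unless a drive is specified, from now on $v=\rho_*$, the generator is $L_0$, and $\langle\cdot\rangle$ is the stationary average on a fixed graph. We cut time integrals at $T=\ln^2N$, which causes a negligible error on $\mathcal G$. Off $\mathcal G$, all quantities are bounded by a fixed power of $N$, so this event can be ignored in expectations.

Let $f_m$ be $\phi_m(x;n_c)$ minus its average over row $m$ at fixed $x$, and put $d_a=N_a^{-1}\sum_{m\in a}f_m$. The same estimates will hold with $\phi_m^v$ or $\partial_n\phi_m$ in place of $\phi_m$. A *defect* is a function $F=\mathcal Wd_a$, where $\mathcal W$ is a product of boundedly many propagators, vector fields and stationary averages. Summing a tree over all vertices but one leaf gives
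$$|\nabla_jF|\prec N^{-1},\qquad|\Delta_mF|\prec N^{-1},\qquad\sum_k|\Delta_k\Delta_mF|\prec N^{-1}.\tag{16}$$

### Means and covariances

Take the row in the observable $f_m$ from the second copy and hold it fixed. If the dynamics uses only the first copy, the mean of $\mathcal Wf_m$ is exactly zero. Switching row $m$ of the dynamics to the second copy restores the true joint law. The true mean is thus the mean of one difference $\Delta_m$.

This difference is bounded by a tree with root $m$ and leaf $m$. By Eq. (10), every branch from the root starts with $B$. Equation (11) now gives $\mathbb EF\prec N^{-1}$. With Eq. (16) and Burkholder's inequality, we obtain
$$F(x)\prec N^{-1/2}\tag{17}$$
for each $x$ independent of the graph. The exceptional probability is below any prescribed power of $1/N$, if $K$ is large enough.

Next let $\mathcal W(f,f')$ be a bilinear expression such as $\langle fQ_tf'\rangle$, or a product of two averages. For $m\ne k$, hold both observable rows fixed as above. The mean of $\mathcal W(f_m,f_k)$ vanishes unless both rows of the dynamics are switched. It therefore equals the mean of a double difference $\Delta_m\Delta_k$.

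If each of the two trees carries one of the leaves $m,k$, use the second bound in Eq. (11). If the tree rooted at $m$ carries both, sum over $k$ and use the first bound; the other case is symmetric. The total over $m\ne k$ is $O_\prec(1)$. Hence, for $m$ of type $a$,
$$N\,\mathbb E\,\mathcal W(d_a,d_b)=\delta_{ab}\,g_a^{-1}\,\mathbb E\,\mathcal W(f_m,f_m)+O_\prec(N^{-1}).\tag{18}$$

### Single-neuron correlations

On the right of Eq. (18), making the observable row independent of the dynamics again costs $O_\prec(1/N)$. We may then average over this row at fixed configurations $x,x'$. Let $q_b$ be the fraction of neurons of type $b$ that are active in both. Up to $O(1/N)$ in total variation, the two spike counts of type $b$ have generating function
$$\exp\{g_b\tilde c\,[\rho_b(y-1)+\rho_b'(y'-1)+p\,q_b(y-1)(y'-1)]\}.$$
Multiplication by $y-1$ corresponds to $(g_b\tilde c)^{-1}\partial_b$. The row covariance is therefore $H(q;\rho,\rho')+O(1/N)$. For clamped probabilities, each $\Psi$ in $H$ is taken at its own noise level.

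The arguments of $H$ concentrate. Put $\Gamma(f,f')=\sum_j\gamma_j\nabla_jf\nabla_jf'$. The variance of $f$ under a clamped law is a time integral of averages of $\Gamma(Q_sf,Q_sf)$. By Eq. (15), it is $\prec1/N$ whenever all $|\nabla_jf|\prec1/N$.

Apply this to $q_b$ as a function of $x'$, and then to its conditional mean as a function of $x$. The Efron–Stein inequality handles the dependence on the graph. Thus $\rho$, $\rho'$ and $q$ deviate from their means by $O_\prec(N^{-1/2})$ in mean square. The mean activities solve $\dot\rho_a=\mu_a(v-\rho_a)$ up to $O_\prec(1/N)$.

Now take $q_a(t)=\mathbb E\langle x_mQ_tx_m\rangle$ and $P_a(t)=\mathbb E\langle x_mQ_t\phi^v_m\rangle$. Then $\dot q_a=\mu_a(P_a-q_a)$ exactly. The identity $\langle L_0(x_mQ_t\phi_m^v)\rangle=0$ gives
$$\dot P_a=\mu_aP_a-\mu_a\mathbb E\langle\phi^v_mQ_t\phi^v_m\rangle-\mathbb E\langle\gamma_m\nabla_mQ_t\phi^v_m\rangle .$$
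The last term is $O_\prec(1/N)$ by Eqs. (11) and (15). The finite-$N$ functions therefore solve the integral form of Eq. (5) up to $O_\prec(N^{-1/2})$, uniformly in $t$. By contraction,
$$\mathbb E\langle f_mQ_tf_m\rangle=\Phi(t)+O_\prec(N^{-1/2}).\tag{19}$$
Combining Eqs. (15) and (19) at $N\simeq e^{\kappa t}$ shows that $\Phi(t)$ tends exponentially to a limit $\Phi(\infty)$.

### The random shift

Expand $L^v=L_0+\sum_k(v-\rho_*)^kL_k$. Each $L_k$ is a vector field of the kind considered above. Define
$$G_a=\langle d_a\rangle,\qquad G_a'=\int_0^Te^{-\mathrm i\omega t}\langle L_1Q_td_a\rangle\,dt,\qquad \Xi_N=N^{1/2}\sum_a(U_aG_a+V_aG_a').\tag{20}$$

Drive the clamped network from the infinite past with $v(t)=\rho_*+2\operatorname{Re}(ze^{\mathrm i\omega t})$. Then $G_a$ and, up to a negligible error, $G_a'$ are the value and the $z$-derivative at $z=0$ of the dynamical mean of $d_a$ at time zero.

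Run two such networks independently on the same graph, with amplitudes $z$ and $z'$. The mean of $x_m$ is exactly the exponentially filtered mean of $\phi_m^v$. The preceding argument therefore gives Eq. (7), with the clamped noise levels and an error $O_\prec(N^{-1/2})$.

Since $D\cdot r=1$, the clamped noise level is $n_c+O(|z|^2)$. It can be replaced by $n_c$ in derivatives of at most first order in each amplitude. On $\mathcal G$, the derivatives of $\mathcal W(f_m,f_m)$ in $z,z'$ up to third order are $\prec1$. Finite differences with step $N^{-1/10}$ thus transfer the approximation to the derivatives we need. By Eq. (18), the second moments of $\Xi_N$ tend to Eq. (8). Its mean tends to zero.

Gaussianity follows from Theorem 2.2 of Ref. [18]. For a function $Y$ of independent variables with variance $s^2$, it bounds the Wasserstein distance of the standardized $Y$ from a normal variable by
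$$s^{-2}(\operatorname{Var}\mathcal T)^{1/2}+\tfrac12s^{-3}\sum_m\mathbb E|\Delta_mY|^3 .$$
Here $\mathcal T=\frac12\sum_m\Delta_mY\,\overline{\Delta_mY}$, and the bar denotes a weighted average over hybrids of two copies.

Let $Y$ be any real linear combination of $\operatorname{Re}\Xi_N$ and $\operatorname{Im}\Xi_N$. By Eq. (16), the sum of third moments is $\prec N^{-1/2}$. Replacing a row using the other two copies changes $\mathcal T$ by $O_\prec(1/N)$, so $\operatorname{Var}\mathcal T\prec1/N$. If $s\to0$, there is nothing to prove. Hence $\Xi_N\Rightarrow\Xi$.

## Slow dynamics of the oscillation amplitude

We return to the original network, whose generator we denote by $L_{(t)}$. Put $X=\rho-\rho_*=zr+\bar z\bar r$, and stop the process when $|X|$ exceeds $R_0N^{-1/4}$. The effective control satisfies
$$\tilde v=\Psi(\rho;n(t))-\rho_*=z+\bar z+O(N^{-1/2}).$$
By Taylor's formula,
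$$L_{(t)}f=L_0f+\sum_{k=1}^3\tilde v^kL_kf+O\Big(N^{-1}\sum_j|\nabla_jf|\Big).\tag{21}$$

### Defects remain small

For any $f$ with $|\nabla_jf|\prec1/N$, Dynkin's formula gives
$$f(x(t))=Q_tf(x(0))+\int_0^t\big[(L_{(t')}-L_0)Q_{t-t'}f\big](x(t'))\,dt'+O_\prec(N^{-1/2}).\tag{22}$$
The last term is a martingale evaluated at time $t$. By Eq. (15), its jumps and predictable quadratic variation are $\prec1/N$, so Freedman's inequality [19] applies.

A union bound over a polynomially fine time grid makes Eqs. (17) and (22) uniform for $t=O(N^{1/2})$, and in the time arguments of the defects used below. This holds with probability tending to one.

The integral in Eq. (22) is $\prec N^{-1/4}$. For a defect $F$, Eq. (17) therefore gives $F(x(t))\prec N^{-1/4}$. This applies to the defect $L_1Q_{t-t'}F$ as well. Substituting it into the integral improves the bound to
$$F(x(t))\prec N^{-1/2}.\tag{23}$$

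### Elimination of the microscopic variables

We use correctors, as in Ref. [20]. Let $\mu=\operatorname{diag}(\mu_e,\mu_i)$, and set
$$h=\int_0^Te^{-\mathsf Jt}\mu\,Q_t(d-G)\,dt,\qquad \mathsf k=\langle L_1h\rangle .$$
Up to negligible terms, $(L_0-\mathsf J)h=-\mu(d-G)$. By Eqs. (21) and (23), with errors $O_\prec(1/N)$,
$$L_{(t)}\rho=\mathsf F(\rho;n(t))+\mu d,\qquad L_{(t)}h=\mathsf Jh-\mu(d-G)+(z+\bar z)L_1h .$$
In the first equation, the change of $d$ with $n$ is negligible because $\partial_nd$ is a defect.

For $y_1=\rho+h$, Taylor expansion gives
$$L_{(t)}y_1=\mathsf F(y_1;n(t))+\mu G+\mathsf k\,D\cdot(y_1-\rho_*)+2\operatorname{Re}(z\psi)+O_\prec(N^{-1}),$$
where $\psi=L_1h-\mathsf k-\mathsf F''(r,h)$. The function $\psi$ is a combination of defects with $\langle\psi\rangle=0$.

We remove its term with a second corrector,
$$h_2=\int_0^Te^{(\mathrm i\omega-\mathsf J)t}Q_t\psi\,dt,\qquad (L_0+\mathrm i\omega-\mathsf J)h_2=-\psi .$$
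We have $L_{(t)}z=\mathrm i\omega z+O_\prec(N^{-1/2})$ and $\Gamma(z,h_2)\prec1/N$. Hence $L_{(t)}(zh_2)=\mathsf Jzh_2-z\psi+O_\prec(1/N)$.

The variable $y=\rho+h+2\operatorname{Re}(zh_2)$ differs from $\rho$ by $O_\prec(N^{-1/2})$, and it obeys the closed equation
$$L_{(t)}y=\mathsf F(y;n(t))+\mu G+\mathsf k\,D\cdot(y-\rho_*)+O_\prec(N^{-1}).\tag{24}$$

Without the periodic stimulus, the right side is a planar vector field whose parameters differ from the critical ones by $O_\prec(N^{-1/2})$. Since $l\cdot\mathsf k=\sum_aV_aG_a'$, its eigenvalue is
$$\mathrm i\omega+N^{-1/2}(n_1\lambda'+\Xi_N)+O_\prec(N^{-1}).$$
Let $\zeta(y)$ be its normal-form coordinate, as in Eq. (3). The Itô correction and the quartic remainder are both $O_\prec(1/N)$. They vanish after multiplication by the amplitude factor $N^{1/4}$ and integration over a time $O(N^{1/2})$. The nonresonant half of the stimulus vanishes on integration too.

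Thus $N^{1/4}e^{-\mathrm i\omega t}\zeta=Z_N+o(1)$ satisfies the integral form of Eq. (9) up to $o(1)$. It has $\Xi_N$ in place of $\Xi$, and a martingale $W_N$ in place of $W$.

### Noise intensity

The jumps of $W_N$ are $\prec N^{-3/4}$. Up to $o(1)$, the rate of $\langle W_N,\overline W_N\rangle$ in the time $s$ is
$$\mathcal Y=N\,\Gamma\big(l\cdot(\rho+h),\overline{l\cdot(\rho+h)}\big).$$
The tree bounds give $|\nabla_j\mathcal Y|\prec1/N$ and $|\Delta_m\langle\mathcal Y\rangle|\prec1/N$. By Eq. (22), $\mathcal Y(x(t))=\langle\mathcal Y\rangle+o(1)$ for $t\ge T$. By Efron–Stein, $\langle\mathcal Y\rangle-\mathbb E\langle\mathcal Y\rangle\to0$ in probability. This mean has three parts.

1. The $\rho$–$\rho$ part contains $\mathbb E\langle\gamma_m\rangle\to2\mu_a[\rho_*-P_a(0)]$. It gives twice the first term of Eq. (6).
2. The mixed part is an average of the defects $\sum_{j\in a}\gamma_j\nabla_jh$. It tends to zero.
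3. For the $h$–$h$ part, stationarity gives $\langle\Gamma(l\cdot h,\overline{l\cdot h})\rangle=2\operatorname{Re}\langle\overline{l\cdot h}\;V\cdot(d-G)\rangle$. By Eqs. (18) and (19), it gives twice the second term of Eq. (6).

So $\langle W_N,\overline W_N\rangle_s\to2\mathcal Ds$. The bracket $\langle W_N,W_N\rangle$ contains the factor $e^{-2\mathrm i\omega t}$, and by the same argument it tends to zero.

The martingale central limit theorem [21] now gives $W_N\Rightarrow W$. The limit is independent of $\Xi$, because $\Xi_N$ is known at time zero. Up to the stopping time, the solution of Eq. (9) depends continuously on $(\Xi,W)$. It does not explode, since $\beta_r>0$. Letting $R_0\to\infty$ proves the convergence.

## Fluctuations and response at the critical point

The first term in Eq. (6) contains $\rho_*(1-\rho_*)+O(1/c)$. The second is a spectral density and is nonnegative. Hence $\mathcal D>0$ at large $c$.

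For the shift, Eqs. (4), (7) and (8) give
$$\operatorname{Var}(\operatorname{Re}\Xi)=\frac1c\sum_{a,b}\frac{(\operatorname{Re}\lambda_{ab})^2}{g_ag_b}+O(c^{-2}),\qquad\lambda_{ab}=(U_a+V_a\partial_z)\big[\bar\rho_b\,\partial_b\Psi(\bar\rho)\big]_{t=z=0}.\tag{25}$$
Here $\lambda_{ab}$ is the derivative of $\lambda$ with respect to the logarithm of the mean number of type-$b$ inputs to a type-$a$ neuron.

The leading term cannot vanish. Change these logarithms by $\varepsilon$ for $ab=ei$, and by $-\varepsilon D_i$ for $ab=ee$ and $ie$. To first order, $\rho_i$ is unchanged and $\rho_e$ changes by $\varepsilon\rho_*D_i$. The change in the trace of $\mathsf J$ gives
$$2\operatorname{Re}[\lambda_{ei}-D_i(\lambda_{ee}+\lambda_{ie})]=\mu_e(\rho_*\partial_e\partial_i\Psi-D_eD_i)=\mu_e\operatorname{Cov}(k_e,k_i\mid\text{activation}).$$
The tail of the discrete Gaussian is strictly log-concave, and $J_eJ_i<0$. Given activation, the law of $k_i$ therefore increases strictly with $k_e$ in likelihood-ratio order. The covariance is positive, which completes the proof of the theorem.

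We can now evaluate the autocorrelation function $C_{ee}(t)$ of Ref. [2] in the critical region. Take $n_2=0$, average over a time window $s_0N^{1/2}$, and let first $N$ and then $s_0$ tend to infinity. For $t=O(N^{1/2})$,
$$N^{1/2}C_{ee}(t)=2|r_e|^2\operatorname{Re}\big[e^{\mathrm i\omega t}\,\mathcal R(tN^{-1/2})\big]+o(1).\tag{26}$$
Here $\mathcal R$ is the stationary autocorrelation function of Eq. (9) for the value of $\Xi$ belonging to the given network.

The imaginary parts of the coefficients only rotate $Z$. With $\eta=n_1\operatorname{Re}\lambda'+\operatorname{Re}\Xi$, the intensity $I=|Z|^2$ therefore has stationary density proportional to $\exp[(\eta I-\beta_rI^2/2)/\mathcal D]$. Integration by parts gives
$$\mathcal R(0)=\frac\eta{\beta_r}+\frac{\mathcal D}{\beta_r}\Big[\int_0^\infty e^{(\eta I-\beta_rI^2/2)/\mathcal D}\,dI\Big]^{-1}.\tag{27}$$
For $\eta\to-\infty$ this behaves as $\mathcal D/|\eta|$. It reproduces the $1/\gamma_r$ law of Ref. [2], where $\gamma_r$ is the relaxation rate, and fixes its prefactor. For $\eta\to+\infty$ it behaves as the squared limit-cycle amplitude $\eta/\beta_r$.

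Between these limits the divergences are cut off. The variance of the activity is of order $N^{-1/2}$, and the relaxation time is of order $N^{1/2}$. A resonant stimulus of size $N^{-3/4}$ already acts nonlinearly, on oscillations of size $N^{-1/4}$.

Equation (27) increases strictly with $\eta$, and $\operatorname{Re}\Xi$ has positive variance. The rescaled power of the rhythm therefore remains random from one network to another as $N\to\infty$, even after time averaging. If $\operatorname{Re}\lambda'\ne0$, each network behaves as though its critical noise level were $n_c-N^{-1/2}\operatorname{Re}\Xi/\operatorname{Re}\lambda'$.

## Conclusion

We have proved that the cortical circuit model on a quenched sparse random graph obeys a stochastic Stuart–Landau equation near its Hopf point. This describes the region in which the linear theory of Ref. [2] fails. Sparse wiring has two effects that are absent for all-to-all coupling. It changes the noise intensity through the autocorrelation of single neurons. It also shifts the critical eigenvalue by a Gaussian amount comparable to the width of the critical region, so critical fluctuations are not self-averaging.

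The proof requires $c\ge c_0$ at fixed $\tilde c$, that is, a small transmission probability. The constant $c_0$ is independent of $N$, but our estimates make it very large, and we do not claim that it covers anatomical values. The case $\tau\nu=1$ simulated in Ref. [2] remains open, as does the saddle-node boundary of the oscillating phase.

## References

1. A. V. Goltsev, F. V. de Abreu, S. N. Dorogovtsev, and J. F. F. Mendes, *Phys. Rev. E* **81**, 061921 (2010).
2. A. V. Goltsev, M. A. Lopes, K.-E. Lee, and J. F. F. Mendes, arXiv:1211.5686 (2012).
3. K.-E. Lee, M. A. Lopes, J. F. F. Mendes, and A. V. Goltsev, *Phys. Rev. E* **89**, 012701 (2014).
4. N. Brunel and V. Hakim, *Neural Comput.* **11**, 1621 (1999).
5. F. Farkhooi and W. Stannat, arXiv:1701.07128 (2017).
6. N. E. Greven, J. Ranft, and T. Schwalger, arXiv:2412.16111 (2024).
7. P. Dai Pra and D. Tovazzi, *Stoch. Process. Appl.* **129**, 1060 (2019).
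8. M. Aleandri and P. Dai Pra, arXiv:2409.01270 (2024).
9. K.-I. Prodromidis and A. Sly, arXiv:2603.28702 (2026).
10. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, Springer, Sec. 3.5.
11. B. Derrida, E. Gardner, and A. Zippelius, *Europhys. Lett.* **4**, 167 (1987).
12. C. van Vreeswijk and H. Sompolinsky, *Neural Comput.* **10**, 1321 (1998).
13. S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
14. C. Efthymiou, T. P. Hayes, D. Štefankovič, and E. Vigoda, "Sampling random colorings of sparse random graphs," *Proc. SODA* (2018).
15. C. M. Le, E. Levina, and R. Vershynin, *Random Struct. Algorithms* **51**, 538 (2017).
16. D. Bakry and M. Émery, *Séminaire de Probabilités XIX*, 177 (1985).
17. S. Wang, arXiv:2608.22159 (2026).
18. S. Chatterjee, *Ann. Probab.* **36**, 1584 (2008).
19. D. A. Freedman, *Ann. Probab.* **3**, 100 (1975).
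20. G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, "Martingale approach to some limit theorems," *Duke Turbulence Conference* (1977).
21. S. N. Ethier and T. G. Kurtz, *Markov Processes*, Wiley, 1986, Theorem 7.1.4.
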